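\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\bA{\mathbf{A}}
\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}
\def\s{\mathbf{S}}
\def\fd{\mathfrak{d}}
\def\Sing{\operatorname{Sing}}
\def\mult{\operatorname{mult}}

\begin{document}

\title[Isotopy and equisingular deformation of simple surfaces]
{Isotopic Simple Surfaces That Are Not Equisingular Deformation Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J10; Secondary 14J17, 14J70, 57R52}
\keywords{Simple singularity, equisingular deformation, isotopy, contact surface}

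\begin{abstract}
A spatial quartic with simple singularities is determined, up to equisingular deformation and complex conjugation, by its homological type. We show that in every degree $d\ge6$ even the smooth ambient isotopy class of a surface with simple singularities fails to determine it in this sense. In even degrees the failure has the largest possible order: one isotopy class can contain $2^{\Theta(d^3)}$ deformation classes, and there are only $2^{O(d^3)}$ deformation classes altogether.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We work over $\CC$. A surface $X\subset\PP^3$ is called \emph{simple} if each of its singular points is of type $\bA$, $\bD$ or $\bE$. Simple surfaces of degree $d$ with a given set of singularities $\s$ form the \emph{equisingular stratum} $\cM_d(\s)$. Two of them are \emph{deformation equivalent} if they lie in one connected component of the stratum.

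For $d=4$, the theory of $K3$-surfaces turns the enumeration of these components into a problem about lattices, see A.~Degtyarev and I.~Itenberg~\cite{DI}. This problem was solved by \c{C}.~G\"une\c{s} Akta\c{s}, first for non-special quartics~\cite{GA1} and then in general~\cite{GA2}. The classification rests on the fact that the \emph{homological type} of a quartic, which is read off from the second homology of its resolution, is a complete invariant up to complex conjugation. In higher degree this method is not available. The basic question is then whether the deformation class is still determined by topology, be it the homological type or some finer invariant. This is the relative $\mathrm{Dif}=\mathrm{Def}$ problem.

For plane curves the problem has received much attention. Degtyarev~\cite{Deg} solved it affirmatively for simple sextics. V.~Kharlamov and Vik.~Kulikov~\cite{KK} found complex conjugate cuspidal curves that are not deformation equivalent. The closest predecessor of our results is due to F.~Catanese~\cite[Corollary 4.1]{Cat}, who obtained smoothly isotopic, deformation inequivalent cuspidal curves as branch curves of M.~Manetti's surfaces~\cite{Man}. See also P.~Ren and E.~Shustin~\cite{RS} for plane curves, and Catanese and B.~Wajnryb~\cite{CW} for abstract simply connected surfaces. We are not aware of earlier examples of this kind among simple surfaces in~$\PP^3$.

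\subsection{Principal results}
Two simple surfaces $X$, $X'$ are called \emph{isotopic} if there is a smooth family of diffeomorphisms $\varphi_t$ of $\PP^3$, $t\in[0,1]$, holomorphic near $\Sing X$, with $\varphi_0=\operatorname{id}$ and $\varphi_1(X)=X'$. Deformation equivalent surfaces are isotopic. Isotopic surfaces have the same homological type, diffeomorphic smooth loci and diffeomorphic complements. We say that $X$ and $X'$ are \emph{essentially distinct} if $X$ is deformation equivalent neither to $X'$ nor to its complex conjugate.

\begin{theorem}\label{th.degree}
For every $d\ge6$ there are two simple surfaces of degree~$d$ that are isotopic and essentially distinct. For $d\le4$ there are no such surfaces.
\end{theorem}

The second assertion is a direct consequence of known results. Our sextics have the set of singularities $4\bD_8\oplus\bA_3\oplus23\bA_1$, and our septics have $\bA_{41}\oplus2\bA_{20}\oplus\bA_{13}\oplus3\bA_6$. The proof is given in \S\ref{pf.degree}.

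Let $\kappa(d)$ be the largest number of pairwise isotopic and pairwise essentially distinct simple surfaces of degree~$d$.

\begin{theorem}\label{th.many}
Let $d\ge8$ be even, $n=\lfloor d/4\rfloor$, and $N=\binom{n+2}{3}-n$. Then
\[
\kappa(d)\ge\frac{2^{N-1}}{(2n)!}.
\]
In particular, $\kappa(d)\ge2^{d^3/384}$ for all sufficiently large even $d$.
\end{theorem}

The order of the exponent cannot be improved.

\begin{theorem}\label{th.upper}
Simple surfaces of degree $d\ge2$ form at most $\exp\bigl(4(d-1)^3\bigr)$ deformation classes.
\end{theorem}

These two theorems are established in \S\ref{pf.many} and \S\ref{pf.upper}. We do not settle the case $d=5$ or the growth of $\kappa(d)$ for odd $d$. We also leave open whether such examples exist among nodal or non-special surfaces.

\subsection{Contents of the paper}
All our surfaces have equations of the form
\begin{equation}\label{eq.form}
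h_1h_2\cdots h_r=\lambda c^m .
\end{equation}
Such equations, and their relation to divisible sets of singular points, are classical; \emph{cf.}~\cite{BR,Cat2}. We play two of their properties against each other. On the one hand, the shape~\eqref{eq.form} survives all equisingular deformations, so that algebraic relations between the $h_i$ and $c$ yield deformation invariants. On the other hand, for small $\lambda$ the isotopy class depends only on the restriction of $c$ to the double curves $h_i=h_j=0$, and there $c$ may be varied through $C^\infty$ sections. Such sections do not obey the algebraic relations.

Section~\ref{s.prelim} collects standard facts. The two properties above are proved in \S\ref{s.contact}, and the principal results are derived in \S\ref{s.proofs}.

\section{Preliminaries}\label{s.prelim}

\subsection{Equisingular strata}
Let $R=\bigoplus R_k$ be the homogeneous coordinate ring of~$\PP^3$, and let $\mu(X)$ be the total Milnor number of~$X$. We use the following facts. The first three come from the description of the versal deformations of simple singularities, see~\cite{Loo}; for the last one, see~\cite{Dim}.
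\begin{itemize}
\item[(S1)] The stratum $\cM_d(\s)$ is a locally closed subvariety of $\PP(R_d)$, and the singular points of its members form an unramified covering of it.
\item[(S2)] Let $F_t$ be a family of holomorphic germs, holomorphic or smooth in $t$, that defines a simple singularity of constant type. Then the family is locally trivial: $\partial_tF_t$ is a combination of $F_t$ and its spatial derivatives, with coefficients holomorphic in the space variables and of the same class in $t$.
\item[(S3)] In the product of the miniversal bases of the singular points of a simple surface $X$, the locus where the total Milnor number is at least $\nu$ has dimension $\mu(X)-\nu$.
\item[(S4)] The discriminant $\Delta$ of forms of degree $d$ has degree $4(d-1)^3$, and its multiplicity at a simple surface $X$ is $\mu(X)$.
\end{itemize}

The \emph{homological type} of $X$ consists of the lattice $H_2$ of the minimal resolution, the sublattice spanned by the exceptional curves, and the class of a plane section.

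\begin{theorem}[see {\cite[Theorem 2.3.1]{DI}}]\label{th.DI}
Two simple quartics with isomorphic homological types are deformation equivalent up to complex conjugation.
\end{theorem}

\subsection{Two local models}

\begin{lemma}\label{lem.local}
Let $c(u,v,w)$ be a holomorphic germ vanishing at the origin, let $m\ge2$, and let $\lambda\ne0$ be small.
\begin{enumerate}
\item If $c$ has order $k$ along the $w$-axis, then $uv=\lambda c^m$ is of type $\bA_{mk-1}$.
\item If $c$ has orders $1,1,k$ along the three axes, then $uvw=\lambda c^2$ is of type $\bD_{2k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $u,v,w$ the weights $\frac12,\frac12,\frac1{mk}$. The principal part of the equation is $uv-\lambda(\gamma w^k)^m$ if $m\ge3$ and $uv-\lambda(\alpha u+\beta v+\gamma w^k)^2$ if $m=2$, where $\gamma\ne0$. It is of type $\bA_{mk-1}$, provided in the second case that $4\lambda\alpha\beta\ne1$.

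(2) Multiplying the coordinates by units, we may assume that $c=u+v+w^k$. In the coordinates $c,v,w$ the equation is $Uvw(c-v-w^k)=\lambda c^2$ with a unit $U$. For the weights $\frac12,\frac k{2k+1},\frac1{2k+1}$ its principal part is $\lambda c^2+U(0)(v^2w+vw^{k+1})$, which is of type $\bD_{2k+2}$.
\end{proof}

\section{Contact decompositions}\label{s.contact}

\subsection{Decompositions and their deformations}

\begin{definition}
A \emph{decomposition} of order $m\ge2$ of a simple surface $X$ is a tuple of nonconstant forms $\fd=(h_1,\dots,h_r;c)$, $r\ge2$, such that
\[
\Psi(\fd):=h_1\cdots h_r-c^m
\]
is an equation of $X$. For $i\ne j$ we denote by $Z(h_i,h_j)$ the scheme $h_i=h_j=c=0$.
\end{definition}

Fix $m$ and the degrees of the $h_i$. The decompositions of all members of $\cM_d(\s)$ form an algebraic variety. Let $\cD(\fd)$ be the connected component of $\fd$ in it.

Each scheme $Z(h_i,h_j)$ is supported in $\Sing X$. Hence it is a finite complete intersection, and these schemes form a flat family. By (S1), their local lengths at the singular points are locally constant on $\cD(\fd)$. We call these lengths the \emph{incidence data}. In all our examples, each singular point belongs to some $Z(h_i,h_j)$. Then the incidence data also tell which factors vanish at it: $h_k$, $k\ne i$, vanishes if and only if the point is in $Z(h_i,h_k)$.

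Consider the following two conditions. They depend only on the degrees and the incidence data.
\begin{itemize}
\item[(A)] $m=2$, at least $d/2+2$ of the factors are linear, and for each linear factor $h_i$ there are linear factors $h_j,h_k$ such that the supports of $Z(h_i,h_j)$ and $Z(h_i,h_k)$ are different and have at least two points each.
\item[(B)] $m=d$, the factor $h_1$ is linear, and the union of all $Z(h_i,h_j)$ has at least $d$ points.
\end{itemize}
Under (A), each of the planes $h_i=0$ is spanned by the singular points lying on it.

\begin{proposition}\label{prop.persist}
Let $\fd$ be a decomposition of $X$ satisfying \textup{(A)} or \textup{(B)}. Then every surface deformation equivalent to $X$ has a decomposition in $\cD(\fd)$.
\end{proposition}

The image of $\cD(\fd)$ in $\cM_d(\s)$ is constructible. It is open by Lemma~\ref{lem.open} and curve selection, and it is closed by Lemma~\ref{lem.closed}. The proposition follows.

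\begin{lemma}\label{lem.open}
Let $F_t$ be a germ of a holomorphic arc of equations of members of $\cM_d(\s)$, with $F_0=\Psi(\fd)$. Then $F_t=\Psi(\fd_t)$ for a holomorphic arc $\fd_t$ with $\fd_0=\fd$.
\end{lemma}

\begin{proof}
Put $\hat h_i=\prod_{j\ne i}h_j$ and $I=(c^{m-1},\hat h_1,\dots,\hat h_r)$. The image of the differential of $\Psi$ at $\fd$ is exactly $I_d$. Choose a complement $W$ of $I_d$ in $R_d$. By the implicit function theorem, we can write
\[
F_t=\Psi(\fd_t)+\rho_t,\qquad \fd_0=\fd,\quad\rho_t\in W,\quad\rho_0=0 .
\]
Suppose that $\rho_t=t^k\rho+O(t^{k+1})$ with $\rho\ne0$. We will show that $\rho\in I_d$, which is absurd.

Up to sign, the $\hat h_i$ are the maximal minors of the $(r-1)\times r$ matrix whose $i$-th row has $h_i$ in column $i$, $h_r$ in column $r$, and zeros elsewhere. Their common zero set is the union of the curves $h_i=h_j=0$. By the Hilbert--Burch theorem, they generate a Cohen--Macaulay ideal of codimension two. Since $c$ vanishes on no component of these curves, $R/I$ is Cohen--Macaulay of dimension one. In particular, $I$ is saturated.

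Let $x\in\PP^3$ be a zero of $I$. Pass to an affine chart, and let $B$ be the quotient of the local ring of $\PP^3\times\CC$ at $(x,0)$ by the analogous ideal formed from $\fd_t$. For the same reason, $B$ is Cohen--Macaulay of dimension one. As $B/tB$ is Artinian, $t$ is not a zero divisor in $B$. The function $\Psi(\fd_t)$ and all its first derivatives, including the one in $t$, vanish in $B$. Therefore (S2) gives
\[
\partial_t\rho_t\in(\rho_t,\partial_1\rho_t,\partial_2\rho_t,\partial_3\rho_t)B\subset t^kB .
\]
Thus $kt^{k-1}\rho\in t^kB$, whence $\rho\in tB$. This means that $\rho$ lies in $I$ locally at $x$. Since $x$ is arbitrary and $I$ is saturated, $\rho\in I_d$.
\end{proof}

\begin{lemma}\label{lem.closed}
Under \textup{(A)} or \textup{(B)}, the image of $\cD(\fd)$ is closed in $\cM_d(\s)$.
\end{lemma}

\begin{proof}
Let $\fd_\nu\in\cD(\fd)$ be decompositions of surfaces $X_\nu$ converging to $X_\infty\in\cM_d(\s)$. After rescaling, we may assume that $F_\nu=\Psi(\fd_\nu)$ converges to an equation $F$ of $X_\infty$ and that all factors but the last have norm one. It suffices to prove that the forms $c_\nu$ are bounded. Indeed, the last factor is then bounded too, and a subsequence of $\fd_\nu$ converges to a decomposition of $X_\infty$. Below we pass to subsequences freely.

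\emph{Case} (A). Let $h_\nu$ be one of the linear factors, normalized so that $h_\nu\to h\neq0$. Choose a variable occurring in $h$, and write $F_\nu=h_\nu G_\nu-b_\nu^2$, where $b_\nu\equiv c_\nu\bmod h_\nu$ is free of this variable. Then $b_\nu^2$ is bounded, and hence so are $b_\nu$ and $G_\nu$. In the limit $F=hG-b^2$. The singular points of $X_\infty$ on the plane $h=0$ are the solutions of $h=G=b=0$. They are isolated, so each of them is a limit of solutions of $h_\nu=G_\nu=b_\nu=0$. By (S1), for large $\nu$ a singular point of $X_\nu$ lies on $h_\nu=0$ if and only if the corresponding point of $X_\infty$ lies on $h=0$.

The planes of $\fd_\nu$ are distinct and are spanned by their singular points. Hence their limits are distinct. If $\|c_\nu\|\to\infty$, then the limit of $c_\nu/\|c_\nu\|$ is a nonzero form of degree $d/2$. It vanishes on all the limit planes, because the $b_\nu$ are bounded. There are more than $d/2$ of these planes, a contradiction.

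\emph{Case} (B). Suppose that $\|c_\nu\|\to\infty$ and $c_\nu/\|c_\nu\|\to w$. The product of the factors, divided by $\|c_\nu\|^d$, tends to $w^d$. Hence the plane $h_{1,\nu}=0$ tends to $w=0$. On the former plane $F_\nu$ is the $d$-th power of a linear form, so $F=l^d+wG$ with $l$ linear. The singular points of $X_\infty$ on $w=0$ are then the solutions of $w=l=G=0$, and there are at most $d-1$ of them. But by (B) and (S1) this plane contains at least $d$ singular points.
\end{proof}

\subsection{Arrangements and isotopies}
An \emph{arrangement} is a form $\Pi=h_1\cdots h_r$ of degree $d$ such that the surfaces $h_i=0$ are smooth and cross normally. The curves $h_i=h_j=0$ are its \emph{double curves}, and their union is denoted by $\Gamma$. The points where three factors vanish are its \emph{vertices}. Fix a divisor $m\ge2$ of $d$.

\begin{definition}
A $C^\infty$ section $c$ of $\cO_{\PP^3}(d/m)$ is \emph{admissible} for $\Pi$ if
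\begin{enumerate}
\item $c$ has finitely many zeros on $\Gamma$ and is holomorphic in a neighbourhood of each of them in $\PP^3$;
\item $c$ vanishes at a vertex only if $m=2$, and then its orders along the three double curves are $1,1,k$ for some $k$.
\end{enumerate}
An \emph{admissible family} is a smooth family $(\Pi_t,c_t)$, $t\in[0,1]$, of such pairs in which the zeros of $c_t$ on $\Gamma_t$ trace disjoint smooth paths, near which the $c_t$ are holomorphic. The orders must be constant along each path, and each path must stay at a vertex or avoid the vertices.
\end{definition}

\begin{proposition}\label{prop.isotopy}
Let $(\Pi_t,c_t)$ be an admissible family, and let $X_t$ be the zero set of $F_t=\Pi_t-\lambda c_t^m$. The following holds for almost all sufficiently small $\lambda\in\CC$. Whenever $c_t$ is a holomorphic section, $X_t$ is a simple surface. Its singular points are the zeros of $c_t$ on $\Gamma_t$, and their types are given by Lemma~\ref{lem.local}. All these simple surfaces are isotopic.
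\end{proposition}

\begin{proof}
Let $U\subset[0,1]\times\PP^3$ be an open neighbourhood of the paths of zeros on which the $c_t$ are holomorphic. We claim that, away from these paths, each $F_t$ is transversal to the zero section.

Let $(t,x)\notin U$. If $\Pi_t(x)\ne0$, or if $x$ is a smooth point of $\Pi_t=0$, then the claim holds near $(t,x)$ for all small $\lambda$. If $x\in\Gamma_t$, then $c_t(x)\ne0$. Absorbing a smooth unit into one coordinate, we can write $\Pi_t/c_t^m$ as $uv$ or $uvw$ in smooth complex-valued coordinates. These functions have no nonzero critical values. By compactness, the claim holds outside $U$ for all small $\lambda\ne0$.

Now let $(t,x)\in U$ be a singular point of $X_t$. If $\Pi_t(x)=0$, then $c_t(x)=0$ and $dF_t=d\Pi_t$ at $x$, so $x$ is a zero of $c_t$ on $\Gamma_t$. Otherwise, $x$ is a critical point of the holomorphic function $\Pi_t/c_t^m$, with value $\lambda$. At such a point the smooth map $(t,x)\mapsto\Pi_t(x)/c_t(x)^m\in\CC$ has real rank at most one. By Sard's theorem, this occurs only for $\lambda$ in a set of measure zero. The claim follows.

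By Lemma~\ref{lem.local}, the singularities along the paths are simple and of constant type. Near the paths, (S2) gives a vector field $\partial_t+\xi_t$ tangent to $\bigcup_t\{t\}\times X_t$, with $\xi_t$ holomorphic. Elsewhere such fields, with $\xi_t$ smooth, exist locally by transversality. Patch them by a partition of unity that does not depend on $x$ near the paths. The flow of the resulting field is the required isotopy.
\end{proof}

A surface $\Pi=\lambda c^m$ has the obvious decomposition $(h_1,\dots,h_r;\lambda^{1/m}c)$. The next lemma is used to compare it with other decompositions.

\begin{lemma}\label{lem.planes}
Let $\Pi$ be an arrangement with at least $d/2+2$ linear factors, and let $c\in R_{d/2}$ be admissible. For all but finitely many $\lambda$, the following holds. If a plane $H$ is spanned by zeros of $c$ on $\Gamma$ and $(\Pi-\lambda c^2)|_H$ is a square, then $H$ is a component of $\Pi=0$.
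\end{lemma}

\begin{proof}
There are finitely many planes $H$ to consider, and for each of them the condition on $\lambda$ is Zariski closed. So it suffices to show that $\Pi|_H$ is not a square if $H$ is not a component. Since the crossings are normal, at most one pair of planes of the arrangement cut the same line on $H$. Thus at least $d/2$ lines are cut exactly once by the planes. The other factors have total degree less than $d/2$, so one of these lines is a simple component of $\Pi|_H=0$.
\end{proof}

\subsection{Construction of admissible families}
Let $\Pi_t$ be a smooth family of arrangements, and let $c_0$, $c_1$ be forms admissible for $\Pi_0$, $\Pi_1$. A \emph{homotopy} on a double curve is a smooth family of $C^\infty$ sections over this curve that joins the restrictions of $c_0$ and $c_1$. The sections must be holomorphic near their zeros, and the zeros must move as in an admissible family.

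\begin{lemma}\label{lem.extend}
If there are homotopies on all double curves that agree at the vertices, then $(\Pi_0,c_0)$ and $(\Pi_1,c_1)$ are joined by an admissible family.
\end{lemma}

\begin{proof}
Use local holomorphic coordinates, smooth in $t$, in which the double curves are axes. Extend a section $\phi$ from $\Gamma_t$ by $\phi(0,0,w)$ near a smooth point of $\Gamma_t$, and by
$\phi(u,0,0)+\phi(0,v,0)+\phi(0,0,w)-2\phi(0)$ near a vertex. Patch the extensions by a partition of unity that depends only on $t$ near the zeros. For $t=0,1$ the result agrees with $c_t$ on $\Gamma_t$, so it is joined to $c_t$ by a linear admissible family.
\end{proof}

\begin{lemma}\label{lem.rational}
Let $C$ be a rational double curve. Assume that the zeros of $c_0$ and $c_1$ on $C$ avoid the vertices and have the same list of orders, one of which is $1$. At each vertex on $C$, prescribe a smooth path of nonzero values from the value of $c_0$ to that of $c_1$. Then there is a homotopy on $C$ taking these values.
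\end{lemma}

\begin{proof}
Identify $C$ with $\PP^1$, smoothly in $t$, so that $\infty$ is never a vertex and is not a zero of $c_0$ or $c_1$. Join $c_0$ to $c_1$ by polynomials $\phi_t=\alpha_t\prod_j(z-z_j(t))^{k_j}$, $\alpha_t\neq0$, whose roots are distinct and avoid the vertices. At a vertex $p$, the ratio of the prescribed value to $\phi_t(p)$ is a loop $\omega_p(t)$ in $\CC^*$ based at $1$.

Let a simple root make an extra turn around $p$. This changes the winding number of $\omega_p$ by $\pm1$ and does not affect the other loops. So we may assume that all winding numbers vanish, and then $\log\omega_p(t)$ is a loop based at $0$. Multiply $\phi_t$ by $\exp\sum_p\chi_p\log\omega_p(t)$, where $\chi_p$ is a bump function equal to $1$ at $p$ and supported away from the roots and the other vertices.
\end{proof}

\section{Proofs}\label{s.proofs}

In what follows, $\lambda$ is always chosen as in Proposition~\ref{prop.isotopy} and, when $m=2$, also as in Lemma~\ref{lem.planes}.

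\subsection{Proof of Theorem \ref{th.degree}}\label{pf.degree}
For $d\le3$ the equisingular strata are connected, see~\cite{BW}. An isotopy between two quartics induces a diffeomorphism of their minimal resolutions that preserves the orientation, the exceptional curves and the plane class. So Theorem~\ref{th.DI} settles the case $d=4$. The other degrees are covered by the next two propositions.

\begin{proposition}
There are two isotopic and essentially distinct sextics with the set of singularities $4\bD_8\oplus\bA_3\oplus23\bA_1$.
\end{proposition}

\begin{proof}
\emph{The surfaces.} Realize $\PP^3$ as the hyperplane $x_1+\dots+x_5=0$ in $\PP^4$. The five coordinate planes have ten vertices $p_{ij}$ and ten double lines $L_{ijk}$, where the indices list the coordinates that do not vanish identically. The line $L_{ijk}$ contains $p_{ij}$, $p_{ik}$, $p_{jk}$. Any collection of cubic forms on the ten lines that agree at the vertices extends to $\PP^3$. Indeed, the monomials $x_i^2x_j$ adjust the values at the vertices one at a time, and then $x_ix_jx_k$ adjusts the restriction to $L_{ijk}$ alone.

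For $\beta\in\CC$, let $c_\beta$ be a cubic form with the restrictions
\begin{equation}\label{eq.sextic}
\begin{gathered}
x_1^3\ \text{ on }L_{124},\,L_{134},\qquad -x_2^3\ \text{ on }L_{125},\,L_{235},\\
x_1^3+(\beta+1)x_1^2x_2+\beta x_1x_2^2-x_2^3\ \text{ on }L_{123}.
\end{gathered}
\end{equation}
These agree at the common vertices. Choose a nonzero value at $p_{45}$ and general restrictions to $L_{135}$, $L_{145}$, $L_{234}$, $L_{245}$, $L_{345}$, all independent of $\beta$. On these five lines the zeros are simple. The only vertices at which $c_\beta$ vanishes are $p_{24}$, $p_{34}$, $p_{15}$, $p_{35}$, and the orders there are $1,1,3$.

The discriminant of the last form in \eqref{eq.sextic} is $b^2-6b-23$, where $b=\beta(\beta+1)$. Choose $\beta_\pm$ with
\[
\beta_\pm(\beta_\pm+1)=3\pm4\sqrt2 .
\]
For $\beta=\beta_\pm$ the form has one simple root and one double root $x_1/x_2=\tau_\pm$; it is a cube for no $\beta$. The number $\beta_+$ is real, and hence so is $\tau_+$. The number $\beta_-$ is not real, and neither is $\tau_-$, because $\beta=(1-\tau^2-\tau^3)/(\tau^2+\tau)$.

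Let $\Pi=x_1\cdots x_5h$ with a general linear form $h$. Each coordinate plane contains one of the five general lines above, so $c_{\beta_\pm}$ cuts a reduced curve on it. Hence the zeros of $c_{\beta_\pm}$ on the five double lines in $h=0$ are simple and are not vertices. Thus both forms are admissible for $m=2$. Put $X_\pm=\{\Pi=\lambda c_{\beta_\pm}^2\}$. There are $45$ zeros on the fifteen lines, counted with orders, so the set of singularities is as stated. Condition (A) holds, since each of the six planes contains two double lines with three distinct zeros.

\emph{The isotopy.} Join $\beta_+$ to $\beta_-$ by a path avoiding the finitely many values for which a zero on a double line in $h=0$ is multiple or is a vertex. This gives homotopies on all lines but $L_{123}$. On $L_{123}$ apply Lemma~\ref{lem.rational}. By Lemma~\ref{lem.extend} and Proposition~\ref{prop.isotopy}, the surfaces $X_+$ and $X_-$ are isotopic.

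\emph{The invariant.} Let $\cD$ be the component of the obvious decomposition of $X_+$. In every member of $\cD$, any four of the first five linear forms are independent. To see this, omit the form number $i$ and choose $j$ so that $p_{ij}$ is one of the four $\bD_8$ points. The three planes through this point have no common line, because the schemes $Z$ of their pairs do not all have the same support. The plane number $j$ does not contain the point.

We may therefore normalize the five forms as above. By the incidence data, $c$ is a nonzero multiple of $x_1^3$ on $L_{124}$, $L_{134}$ and of $x_2^3$ on $L_{125}$, $L_{235}$. Comparing the values at the vertices, we find that $c$ is proportional to a form satisfying~\eqref{eq.sextic}. It has a double zero on $L_{123}$, at the $\bA_3$ point. Thus the coordinate $\tau=x_1/x_2$ of this point takes only finitely many values. Being continuous, it equals $\tau_+$ on all of $\cD$.

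The vertices $p_{12}$, $p_{13}$, $p_{23}$ have the coordinates $-1,\infty,0$. Hence, for every member of $\cD$, the $\bA_3$ point and these three vertices have a real cross-ratio.

Suppose that $X_-$ or its conjugate is deformation equivalent to $X_+$. By Proposition~\ref{prop.persist}, it has a decomposition in $\cD$. By Lemma~\ref{lem.planes}, the six planes of this decomposition are the obvious ones. The sixth is the only one that contains no $\bD_8$ point. So the four points above are also the obvious ones, and $\tau_-$ is real, a contradiction.
\end{proof}

\begin{proposition}
For every $d\ge7$ there are two isotopic and essentially distinct simple surfaces of degree $d$.
\end{proposition}

\begin{proof}
\emph{The surfaces.} Use coordinates $x,y,z,w$, and take $m=d$ and $c=w$. Let
\[
\alpha=\sqrt3\exp(\pi it),\qquad a=\alpha^2-3,\qquad b=2\alpha+3,\qquad t\in[0,1].
\]
Then $b\ne0$, $|a|\le6$, and $a=0$ at both ends. In the plane $w=0$ consider the curves given by
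\[
L=z,\qquad M=y-\alpha x-z,\qquad Q=y^2-ax^2-bxz,\qquad E=zQ-x^3 .
\]
On the line $M=0$ one has $Q=3x^2-3xz+z^2$ and $E=(z-x)^3$. It follows that no three of these curves meet. The cubic $E$ meets each of $L$, $M$, $Q$ at a single point, and $M$ is transversal to $L$ and $Q$. The line $L$ is tangent to $Q$ exactly when $a=0$.

Let $\Pi_t$ be the product of
\[
z,\qquad M+\gamma w,\qquad \tilde Q=Q-xw+\gamma'zw,\qquad \tilde E=E+wE',
\]
and $d-7$ further linear forms, where $\gamma,\gamma'\in\CC$ and $E'\in R_2$. For each $t$ and a general choice of these data, $\Pi_t$ is an arrangement. Indeed, $\tilde Q$ is a smooth quadric transversal to $z=0$. The factors $\tilde E$ and $M+\gamma w$ are handled by Bertini's theorem off the plane $w=0$. On this plane, their general $w$-derivatives make them smooth and transversal to the other factors. Moreover, the $d-7$ further lines in $w=0$ are transversal to all the curves and create no triple points.

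The bad data form a proper algebraic subset for each $t$. So we can choose good data depending smoothly on $t$, with $E'$ as small as we wish. The form $w$ is admissible for $\Pi_0$ and $\Pi_1$. Put $X_t=\{\Pi_t=\lambda w^d\}$ for $t=0,1$. These surfaces have the singularities $\bA_{6d-1}\oplus2\bA_{3d-1}\oplus\bA_{2d-1}$ and points $\bA_{d-1}$. There are seven singular points if $d=7$, and each further plane adds at least seven more. Thus (B) holds.

\emph{The isotopy.} The orders of the zeros of $w$ are constant on all double curves except the conic $C=\{z=\tilde Q=0\}$. In the chart $x=1$, this conic has the coordinate $y$, and $w=y^2-a$ on it. Replace this section with
\[
y^2-a\chi(y),
\]
where $0\le\chi\le1$ is smooth, $\chi=0$ for $|y|\le3$, and $\chi=1$ for $|y|\ge4$. The new section equals $w$ for $t=0,1$, and it always equals $w$ near $y=\infty$. Its only zero is a double zero at $y=0$. For general data, $y=0$ is never a vertex. So we have a homotopy on $C$.

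Since $\tilde E=-x^3+wE'$ on $C$ and $E'$ is small, the vertices on $C\cap\{\tilde E=0\}$ have $|y|>4$. At these vertices the section is unchanged. Any other vertex on $C$ lies on a plane $h=0$ of the arrangement, $h\neq z$. The other two double curves through it are the line $z=h=0$ and the conic $\tilde Q=h=0$, on which $w$ has simple zeros. Apply Lemma~\ref{lem.rational} to all these lines and conics, prescribing the new values at the vertices on $C$ and the values of $w$ at the other vertices. Keep $w$ on the remaining double curves. By Lemma~\ref{lem.extend} and Proposition~\ref{prop.isotopy}, the surfaces $X_0$ and $X_1$ are isotopic.

\emph{The invariant.} Take any member of the component $\cD$ of the obvious decomposition of $X_0$. Denote again by $L,M,Q,E$ the restrictions of its first four factors to the plane $c=0$. Their local intersection numbers are part of the incidence data.

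The conic $Q$ is reduced, as it meets $M$ at two points. If it were a pair of lines, both one-point sets $Q\cap L$ and $Q\cap E$ would be its node, whereas they are distinct. So $Q$ is smooth, and we can choose coordinates in which $Q=y^2-xz$, $L=z$ and $Q\cap E=(0:0:1)$. Then $E=x^3-lQ$ for a linear form $l$, up to a scalar. On $L$ this form is a cube, which forces $l=\varkappa z$.

If $\varkappa=0$, the cubic surface extending $E$ is singular at some point of the line $x=c=0$. This is a singular point of the decomposed surface, so it lies on a second factor. It then has multiplicity at least three, which is impossible. Hence $\varkappa\ne0$.

After scaling, $E$ is the curve $y^2=x^3+x$, and $L$ is the tangent at its origin. The line $M$ is the tangent at another inflection point $(x_0,y_0)$. Thus $3x_0^4+6x_0^2-1=0$, so that
\[
x_0^2=-1\pm2/\sqrt3 .
\]
The automorphisms of the elliptic curve preserve $x^2$. Hence $x_0^2$ is a projective invariant of $(E,L,M)$. It varies continuously, so it is constant on $\cD$.

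For the obvious decompositions of $X_0$ and $X_1$ this invariant is $1/b=1/(3\pm2\sqrt3)$. These are two distinct real numbers. Finally, if $X_1$ or its conjugate had a decomposition in $\cD$, its triple $(E,L,M)$ would be the obvious one. Indeed, the plane $c=0$ is the span of the singular points. The curves $E$ and $Q$ are the only cubic and conic components of the section by this plane. The lines $L$ and $M$ are the only linear components meeting $E$ at one point, and only $L$ is tangent to $Q$. By Proposition~\ref{prop.persist}, the surfaces $X_0$ and $X_1$ are essentially distinct.
\end{proof}

\subsection{Proof of Theorem \ref{th.many}}\label{pf.many}
Write $d=4n+2\delta$ with $n\ge2$ and $\delta\in\{0,1\}$, and let $m=2$. Take $3n+2\delta$ linear forms in general position. Group $3n$ of them into three products $f_0,f_1,f_2$ of degree $n$. If $\delta=1$, denote the other two by $e,e'$; if $\delta=0$, put $e=e'=1$.

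Consider the points lying on two planes of $f_0$ and one plane of $f_1$. Each double line of $f_0$ contains $n$ of them. So a form of degree $n-1$ vanishing at all these points vanishes on the double lines of $f_0$. Its restriction to each plane $l=0$ of $f_0$ is then a multiple of $f_0/l$, and hence it is a linear combination of the $n$ forms $f_0/l$. Therefore we can select a set $P$ of
\[
N=\binom{n+2}3-n
\]
of these points that imposes independent conditions on $R_{n-1}$. The ideal sheaf of $P$ is then $n$-regular, so it is generated by forms of degree $n$.

We construct a surface $X_\epsilon$ for each function $\epsilon\colon P\to\{\pm1\}$. Let $g\in R_n$ be a general form vanishing on $P$. It has simple zeros on the lines $f_0=f_1=0$, and it vanishes at no triple point of the planes outside $P$. Put $f_3=f_2+g$. This is a general member of a linear system without base points, so
\[
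\Pi=ee'f_0f_1f_2f_3
\]
is an arrangement. Its factors are the $3n+2\delta$ linear forms and $f_3$. For general $a,b,b'\in R_\delta$, put
\begin{equation}\label{eq.c}
c=af_0f_1+bf_0f_3+b'f_1f_2+eg^2 .
\end{equation}

The base points of the linear system spanned by these forms are the zeros of $eg$ on the three curves
\begin{equation}\label{eq.curves}
f_0=f_2=0,\qquad f_1=f_3=0,\qquad f_0=f_1=0 .
\end{equation}
By Bertini's theorem, all other zeros of $c$ on $\Gamma$ are simple and are not vertices. The behaviour at the base points is read off from \eqref{eq.c}.
\begin{enumerate}
\item[(i)] At the $2n^3$ vertices $f_0f_1=f_2=f_3=0$ the orders are $1,1,2$. The order $2$ occurs along $f_0=f_2=0$ or along $f_1=f_3=0$.
\item[(ii)] If $\delta=1$, the plane $e=0$ cuts $n^2$ vertices on each of the curves \eqref{eq.curves}. The orders there are $1,1,1$.
\item[(iii)] At the points $f_0=f_1=g=0$, the form $c$ has order $2$ along the lines $f_0=f_1=0$. Such a point is a vertex only if it is in $P$, and then the orders are $1,2,2$.
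\end{enumerate}

We now perturb the points (iii). Choose $g_p\in R_n$, $p\in P$, so that $g_p/f_2$ equals $1$ at $p$ and $0$ at the other points of $P$. Choose disjoint balls around the points $p\in P$ whose closures contain no other zeros of $c$ on $\Gamma$. Let $\chi_p$ be a bump function supported in the ball around $p$ and equal to $1$ near $p$. For $s\in\CC$ and $\sigma\in\CC^P$ put
\begin{gather*}
g_\sigma=g+\sum_p\sigma_pg_p,\qquad f_{3,\sigma}=f_2+g_\sigma,\qquad
\theta=s^2+\sum_p\chi_p\cdot(\sigma_p^2-s^2),\\
\Pi_\sigma=ee'f_0f_1f_2f_{3,\sigma},\qquad
c_\sigma=af_0f_1+bf_0f_{3,\sigma}+b'f_1f_2+e\,(g_\sigma^2-\theta f_2^2).
\end{gather*}
Fix $0<s<\eta$ with $\eta$ sufficiently small. For $\sigma=s\epsilon$ one has $\theta\equiv s^2$, so $c_\sigma$ is a form. Define
\[
X_\epsilon=\{\Pi_{s\epsilon}=\lambda c_{s\epsilon}^2\}.
\]

\begin{proposition}
The $2^N$ surfaces $X_\epsilon$ are simple and pairwise isotopic. They have points of type $\bD_6$ at the vertices \textup{(i)}, points of type $\bD_4$ at the vertices \textup{(ii)} and at $P$, and otherwise only nodes.
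\end{proposition}

\begin{proof}
Let $0<|\sigma_p|<\eta$ for all $p$. Then $\Pi_\sigma$ is an arrangement. The zeros of $c_\sigma$ on its double curves are close to those of $c$, so $\theta$ is constant near each of them. The simple zeros remain simple. By the shape of $c_\sigma$, the zeros (i) and (ii) stay at the vertices and keep their orders.

On the lines $f_0=f_1=0$ one has $c_\sigma=e(g_\sigma^2-\theta f_2^2)$. So a double zero outside $P$ splits into the two simple zeros $g_\sigma/f_2=\pm s$. Near $p\in P$, on each of the two such lines, there are two simple zeros $g_\sigma/f_2=\pm\sigma_p$, and one of them is $p$ itself. Hence $c_\sigma$ has orders $1,1,1$ at $p$.

Thus any smooth path in the connected set $\{0<|\sigma_p|<\eta\}$ gives an admissible family. Apply Proposition~\ref{prop.isotopy} to a path through all the points $s\epsilon$.
\end{proof}

All orders are at most $2$, and $d/2\ge4$. So each double line has at least two zeros, and the obvious decomposition of $X_\epsilon$ satisfies (A). Let $\cD_\epsilon$ be its component. For any member of $\cD_\epsilon$ we keep the notation $f_i$, $e$, $e'$, $c$. We identify $P$ with a set of its singular points: by the incidence data, each $p\in P$ is the only singular point on its three planes.

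\begin{proposition}\label{prop.partition}
For every member of $\cD_\epsilon$ the following holds.
\begin{enumerate}
\item The forms of degree $n$ vanishing at all $\bD_6$ points are the linear combinations of $f_2$ and $f_3$.
\item The function $f_3/f_2$ takes equal values at $p,p'\in P$ if and only if $\epsilon(p)=\epsilon(p')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be a linear factor of $f_0f_1$ and $k$ a linear factor of $f_2$. By the incidence data, $Z(k,f_3)$ is reduced and has exactly $n$ points on $h=0$. They are of type $\bD_6$ and lie on no fourth factor. If $f_3$ vanished on the line $h=k=0$, then $Z(h,k)$, which has length $d/2>n$, would be contained in $Z(k,f_3)$. This is impossible, so $f_3$ has exactly these $n$ simple zeros on the line.

Hence the $\bD_6$ points form the reduced complete intersection $f_0f_1=f_2=f_3=0$, which proves (1). It also follows that $f_0,\dots,f_3$ have no common zeros, so $R$ is a free module over $\CC[f_0,\dots,f_3]$.

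At each $\bD_6$ point the three factors through it are local coordinates. The local lengths equal to $2$ in (i) say that $c$ belongs locally to the ideals $(f_0,f_2,f_3^2)$ and $(f_1,f_3,f_2^2)$. These complete intersection ideals are saturated, so $c$ belongs to both. By freeness, their intersection is computed as for monomial ideals. We obtain
\[
c=af_0f_1+bf_0f_3+b'f_1f_2+q_0f_2^2+q_1f_2f_3+q_2f_3^2
\]
with all coefficients in $R_\delta$.

We claim that $e$ divides $q_0$, $q_1$, $q_2$. Let $\delta=1$. The $n^2$ points (ii) on each of the curves~\eqref{eq.curves} span the plane $e=0$: two of them lie on a plane of $f_0f_1$ that misses a third. Each of these points lies on exactly three factors. Evaluating $c$ at the points on the first curve, we see that $q_2$ vanishes there, so $e$ divides $q_2$. The second curve gives the same for $q_0$, and then the third gives it for $q_1$.

Thus $c=e\,q(f_2,f_3)$ on the lines $f_0=f_1=0$, where $q$ is a binary quadratic form with constant coefficients. On such a line $f_2$ and $f_3$ are coprime, so $q$ is determined by $c$ and varies continuously on $\cD_\epsilon$. By the incidence data, the zeros of $c$ on the line are simple. So the two roots of $q$ are distinct. For each $p\in P$, the point $(f_2(p):f_3(p))$ is one of these roots. Therefore the partition of $P$ by the values of $f_3/f_2$ is locally constant on $\cD_\epsilon$. For the obvious decomposition these values are $1+s\epsilon(p)$, and (2) follows.
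\end{proof}

It remains to count. Fix $\epsilon'$, and suppose that $X_\epsilon$ is deformation equivalent to $X_{\epsilon'}$ or to its conjugate. By Proposition~\ref{prop.persist}, the surface $X_{\epsilon'}$ has a decomposition which, possibly after conjugation, lies in $\cD_\epsilon$. By Lemma~\ref{lem.planes}, its planes are the obvious ones. The $2n$ planes of $f_0f_1$ are those that contain exactly $n^2$ points of type $\bD_6$. So the two decompositions of $X_{\epsilon'}$ differ on these planes by a permutation, and this permutation determines the induced bijection of $P$.

By Proposition~\ref{prop.partition}(1), the two decompositions have the same pencil spanned by $f_2,f_3$. By Proposition~\ref{prop.partition}(2), the bijection therefore takes $\epsilon'$ to $\pm\epsilon$. Hence there are at most $2\cdot(2n)!$ possibilities for $\epsilon$, and $\kappa(d)\ge2^{N-1}/(2n)!$.

Finally, $N=(n+1)^3/6-O(n)$ and $n+1\ge(d+2)/4$. Thus
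\[
\log_2\kappa(d)\ge\frac{d^3}{384}+\frac{d^2}{64}-O(d\log d),
\]
which gives the last assertion.\qed

\subsection{Proof of Theorem \ref{th.upper}}\label{pf.upper}
Let $D=4(d-1)^3$. We show that the strata $\cM_d(\s)$, taken over all $\s$, have at most $D^k/k!$ irreducible components of codimension $k$ in $\PP(R_d)$. Summation over $k$ then gives the theorem. The method, cutting successively by partial derivatives, is that of the intersection trees of C.~Liu~\cite{Liu}; the factor $k!$ comes from (S3).

For an irreducible subvariety $Y\subset\PP(R_d)$ whose general point is a simple surface, let $\mu(Y)$ be the total Milnor number of this surface. By (S4), there is a partial derivative $\Delta_Y$ of $\Delta$ of order $\mu(Y)$ that does not vanish identically on $Y$. Define effective cycles $\Sigma_j$ of codimension $j$ as follows. Start with $\Sigma_0=\PP(R_d)$. If $\Sigma_j=\sum m_YY$, let $\Sigma_{j+1}$ be the cycle $\sum m_Y\,Y\cdot\{\Delta_Y=0\}$, with the components containing no simple surface removed. By B\'ezout's theorem, $\deg\Sigma_k\le D^k$.

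Let $V$ be an irreducible component of a stratum, of codimension $k$. Let $X\in V$ lie on no other component of this stratum. Consider a component $Y$ of $\Sigma_j$, $j<k$, that passes through $X$. Map the germ $(Y,X)$ to the product of the miniversal bases of the singular points of $X$. By semicontinuity and (S3), the image lies in a set of dimension $\mu(X)-\mu(Y)$. The fibre over the origin lies in $V$. Hence
\[
\mu(X)-\mu(Y)\ge\dim Y-\dim V=k-j .
\]
By (S4), it follows that $\mult_X\Delta_Y\ge k-j$. The multiplicity of a proper intersection is at least the product of the multiplicities \cite[\S12.4]{Ful}, so
\[
\mult_X\Sigma_{j+1}\ge(k-j)\mult_X\Sigma_j .
\]
Thus $\mult_X\Sigma_k\ge k!$ for a general $X\in V$. This means that the closure of $V$ occurs in $\Sigma_k$ with coefficient at least $k!$. So there are at most $D^k/k!$ such components.\qed

\end{document}
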